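# A one-page proof of Hinman's inequalities for the face numbers of polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinman answered a question of Bárány by proving optimal linear lower bounds on the face numbers of a convex polytope in terms of its number of vertices or facets. His proofs use solid angles or shellings. We prove the full theorem, including the equality cases, by counting each face at its lowest and highest vertex. The geometric step reduces to choosing a vertex of one explicit polyhedron. The same count gives the best possible additive constant in the inequalities.

## 1. The theorem and what is new

Let $f_k(P)$ be the number of $k$-dimensional faces of a convex polytope $P$, and put

$$
\rho(d,k)=\frac12\left[\binom{\lceil d/2\rceil}{k}+\binom{\lfloor d/2\rfloor}{k}\right].
$$

**Theorem 1** (Hinman [H1, Theorem 3.2]). *Let $P$ be a $d$-polytope and $0\le k\le d-1$. Then*

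$$
f_k(P)\ge\rho(d,k)\,f_0(P)
\qquad\text{and}\qquad
f_k(P)\ge\rho(d,d-k-1)\,f_{d-1}(P).
$$

*In the first inequality, equality holds precisely when $k=0$, or when $k=1$ and $P$ is simple. In the second, equality holds precisely when $k=d-1$, or when $k=d-2$ and $P$ is simplicial.*

One of $k$ and $d-k-1$ is at most $\lfloor d/2\rfloor$, so one of the two coefficients is at least $1$. Hence $f_k(P)\ge\min\{f_0(P),f_{d-1}(P)\}$, which answers Bárány's question [BB, Problem 15.6.5].

**Previous work.** The earlier proofs known to me are due to Hinman.

- The original proof [H1] uses two theorems on solid angles, by Perles–Shephard and by Shephard. It also analyses the common refinement of two subdivisions of a generic projection of each facet.
- The paper [H2] shows that the coefficients $\rho$ are optimal, and improves the first inequality to $f_k\ge\rho(d,k)f_0+\binom{d-1}{k-1}$. It also gives an identity for projections of codimension two that underlies the angle sums. Its lower bounds still rest on the key estimate of [H1].
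- The paper [H3] gives a proof without angles. It uses topological lemmas on shellings and an induction on dimension, and it extends the second inequality to shellable, strongly regular CW spheres and balls.

**What is new.** Section 2 gives a complete proof of Theorem 1 with no angles, projections, subdivisions, shellings or topology. It uses no result from [H1], [H2] or [H3]. The main difficulty in the earlier proofs is to produce a certain pair of faces. Here both faces are written down at once from a single linear functional.

Section 3 gets the following strengthening from the same count. To my knowledge it is also new.

**Theorem 2.** *Let $P$ be a $d$-polytope and $0\le k\le d-1$. Then*

$$
f_k(P)\ge\binom{d+1}{k+1}+\rho(d,k)\,\bigl(f_0(P)-d-1\bigr),
$$

$$
f_k(P)\ge\binom{d+1}{k+1}+\rho(d,d-k-1)\,\bigl(f_{d-1}(P)-d-1\bigr).
$$

*The $d$-simplex attains equality in both, for every $k$.*

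Section 4 compares the proofs and credits the ideas they share.

## 2. Proof of Theorem 1

We use only the basic properties of faces, vertex figures and polarity [Z, Chapter 2]. A face of $P$ is the zero set in $P$ of an affine function that is nonnegative on $P$. In particular, $P$ is a face of itself.

Let $P\subset\mathbb R^d$ be a $d$-polytope with vertex set $V$. Fix a linear functional $h$, the *height*, that takes distinct values on $V$. Every nonempty face then has exactly one lowest and one highest vertex.

### Two faces at each vertex

**Lemma.** *Every vertex $v$ of $P$ is the lowest vertex of a face $A$ and the highest vertex of a face $B$ such that $\dim A+\dim B\ge d$.*

*Proof.* Translate $P$ so that $v=0$. Consider the linear functionals $g$ satisfying

$$
g(w)\ge\max\{h(w),0\}\qquad\text{for all }w\in V. \tag{1}
$$

Such functionals exist: since $0$ is a vertex, some functional is positive on $V\setminus\{0\}$, and a large multiple of it satisfies (1).

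Choose a solution $g$ for which the set $T\subseteq V$ where (1) holds with equality is maximal. Then $T$ spans $\mathbb R^d$. Otherwise, since $V$ spans $\mathbb R^d$, some functional $q$ vanishes on $T$ and is positive at some vertex. The solution $g-tq$, with $t$ as large as (1) allows, would then have a larger equality set.

By (1), the functionals $g-h$ and $g$ are nonnegative on $P$. Therefore

$$
A=\{x\in P: g(x)=h(x)\},\qquad B=\{x\in P: g(x)=0\}
$$

are faces of $P$ containing $0$. On $A$ we have $h=g\ge0$, and on $B$ we have $h\le g=0$. So $0$ is the lowest vertex of $A$ and the highest vertex of $B$. Finally, $A\cup B$ contains $T$ and thus spans $\mathbb R^d$. As both faces contain $0$, this gives $\dim A+\dim B\ge d$. ∎

### Two standard facts

**(a)** *Each vertex of an $a$-polytope lies in at least $\binom ak$ of its $k$-faces.*

This is trivial if $a=0$ or $k=0$. Otherwise, pass to the vertex figure. The claim becomes the familiar fact that an $(a-1)$-polytope has at least $\binom ak$ faces of dimension $k-1$, the number for a simplex. That is clear for $a=1$ and follows in general by induction: a facet contains at least $\binom{a-1}{k}$ such faces, and a vertex outside that facet lies in at least $\binom{a-1}{k-1}$ others.

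**(b)** *For $0\le j\le d$, put $\beta(j)=\binom jk+\binom{d-j}{k}$. Then $\beta(j)=\beta(d-j)$ and*

$$
\beta(0)\ge\beta(1)\ge\dots\ge\beta(\lfloor d/2\rfloor)=2\rho(d,k).
$$

Indeed, Pascal's rule gives $\beta(j)-\beta(j+1)=\binom{d-j-1}{k-1}-\binom{j}{k-1}\ge0$ for $j<\lfloor d/2\rfloor$, where $\binom{n}{-1}=0$.

### The count

For $v\in V$, let $N(v)$ be the number of $k$-faces whose lowest vertex is $v$ plus the number of $k$-faces whose highest vertex is $v$. Each $k$-face is counted exactly twice, so

$$
2f_k(P)=\sum_{v\in V}N(v). \tag{2}
$$

Take $A$ and $B$ from the Lemma. The vertex $v$ is lowest in every face of $A$ that contains it, and highest in every face of $B$ that contains it. By (a) and (b),

$$
N(v)\ \ge\ \binom{\dim A}{k}+\binom{\dim B}{k}\ \ge\ \beta(\dim B)\ \ge\ 2\rho(d,k). \tag{3}
$$

Substituting in (2) gives $f_k(P)\ge\rho(d,k)f_0(P)$.

**Equality.**

- If $k=0$, equality holds because $\rho(d,0)=1$.
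- If $k=1$, then $N(v)$ is the degree of $v$ and $2\rho(d,1)=d$. So equality holds exactly when every vertex has degree $d$, that is, when $P$ is simple.
- If $2\le k\le d-1$, let $v$ be the lowest vertex of $P$. By (a),
$$
N(v)\ge\binom dk>\binom{\lceil d/2\rceil}{k}+\binom{\lfloor d/2\rfloor}{k}.
$$
The last inequality is strict because, when a $d$-set is split into two nonempty parts, some $k$-subset meets both. So equality fails.

**Duality.** The polar $P^*$ satisfies $f_i(P^*)=f_{d-1-i}(P)$, and it is simple exactly when $P$ is simplicial. Applying the above to $P^*$, with $d-k-1$ in place of $k$, gives the second inequality and its equality cases. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We improve (3) near the bottom and the top of $P$.

Suppose that exactly $j\le\lfloor d/2\rfloor$ vertices lie below $v$. Then the face $B$ has at most $j+1$ vertices, so $\dim B\le j$. By (3) and (b),

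$$
N(v)\ge\beta(\dim B)\ge\beta(j).
$$

Replacing $h$ by $-h$ does not change $N$. So if exactly $j\le\lfloor d/2\rfloor$ vertices lie above $v$, then $N(v)\ge\beta(j)=\beta(d-j)$.

Now take the lowest $\lfloor d/2\rfloor+1$ vertices and the highest $\lceil d/2\rceil$ vertices. They are $d+1$ distinct vertices, since $f_0(P)\ge d+1$. Together they contribute at least

$$
\sum_{j=0}^{d}\beta(j)=2\sum_{j=0}^d\binom jk=2\binom{d+1}{k+1}
$$

to the sum (2). Each of the other $f_0(P)-d-1$ vertices contributes at least $2\rho(d,k)$. This proves the first inequality.

The second follows by polarity, since $\binom{d+1}{d-k}=\binom{d+1}{k+1}$. The simplex has $f_0=f_{d-1}=d+1$ and $f_k=\binom{d+1}{k+1}$, so it attains both bounds. ∎

Thus the minimum of $f_k-\rho(d,k)f_0$ over all $d$-polytopes is exactly $\binom{d+1}{k+1}-(d+1)\rho(d,k)$. For $(d,k)=(3,2)$, Theorem 2 is Steinitz's inequality $f_0\le2f_2-4$. For $(d,k)=(6,3)$, it gives $f_3\ge f_0+28$, where the explicit bound of [H2] gives $f_3\ge f_0+10$.

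## 4. Comparison and credit

The outline of finding two faces with a condition on the sum of their dimensions, and then applying (a) and (b), is Hinman's. The statement of the Lemma is a polar counterpart of the two-face statements in [H1, proof of Proposition 3.1] and [H3, Lemma 3.2]. The simplification lies in the two steps that carry the work in those papers.

| Proof | Finding the two faces | Passing from the local bound to $f_k(P)$ |
|---|---|---|
| [H1] | Project a facet generically, overlay two subdivisions, prove that the overlay is a diagram, and find an interior vertex | Two theorems on solid angles |
| [H3] | Induct on dimension through recursively compatible shellings, using a theorem on PL balls and a Mayer–Vietoris lemma | Shellability of polytopes, and a topological analysis of how each facet meets the earlier and later ones |
| This paper | Take a solution of (1) with a maximal equality set | Each face has one lowest and one highest vertex |

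Even when restricted to polytopes, the argument of [H3] builds its two faces recursively, one dimension at a time. The Lemma needs no recursion. It does use convexity, so it does not recover the extension to CW complexes in [H3].

Counting faces at their extreme vertices is the classical way to compute the $h$-vector of a simple polytope; see [K] and [Z, Section 3.4]. It is polar to counting along a line shelling, so (2) corresponds to the double count in [H3]. At a simple vertex, $A$ and $B$ are the faces spanned by the upward and the downward edges. The Lemma supplies a substitute for these two faces at an arbitrary vertex.

The solution set of (1) is the intersection of the inner normal cone at $v$ with its translate by $h$, and $g$ is a vertex of this polyhedron. Intersecting a fan with a translate of itself is a known way to produce pairs of faces of complementary dimensions. It appears in the fan displacement rule of Fulton and Sturmfels [FS] and in the theory of diagonals of polytopes [L, Section 1.2]. No result from those theories is needed here.

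## References

Numbered statements in Hinman's and Laplante-Anfossi's papers refer to the arXiv versions.

[BB] L. J. Billera and A. Björner, *Face numbers of polytopes and complexes*, in Handbook of Discrete and Computational Geometry, CRC Press, 1997, 291–310.

[FS] W. Fulton and B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997), 335–353.

[H1] J. Hinman, *A positive answer to Bárány's question on face numbers of polytopes*, Combinatorica 43 (2023); arXiv:2204.02568.

[H2] J. Hinman, *Lower bounds on face numbers of polytopes with $m$ facets*, Electron. J. Combin. 32(1) (2025), P1.28; arXiv:2401.15361.

[H3] J. Hinman, *Face numbers of shellable CW balls and spheres*, arXiv:2409.08427 (2024).

[K] G. Kalai, *A simple way to tell a simple polytope from its graph*, J. Combin. Theory Ser. A 49 (1988), 381–383.

[L] G. Laplante-Anfossi, *The diagonal of the operahedra*, arXiv:2110.14062 (2021).

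[Z] G. M. Ziegler, *Lectures on Polytopes*, Graduate Texts in Mathematics 152, Springer, 1995.
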